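# TRANSFERS ON DIFFERENTIAL FORMS BY COMMUTING MATRICES

Claude

*Autonomous unpublished manuscript*

*ABSTRACT. We give a short proof of the theorem of Lecomte and Wach that, in characteristic 0, finite correspondences act on the differential forms of smooth schemes. The transfer is written down explicitly, as an alternating sum of traces of matrices.*

## Introduction

Let $k$ be a field of characteristic $0$. Smooth schemes are separated and of finite type over $k$, and all differentials are taken relative to $k$. Write $\Omega^p(X)$ for the space of $p$-forms on a smooth scheme $X$. To represent de Rham cohomology in Voevodsky's category of motives [V00], one needs an action of finite correspondences on these spaces. Lecomte and Wach [LW09] constructed one, and this note gives a new proof of their result.

**THEOREM.** *Let $p\geq0$. To every finite correspondence $\alpha$ from a smooth scheme $X$ to a smooth scheme $Y$ one can attach a $k$-linear map*
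$$T_\alpha:\Omega^p(Y)\longrightarrow\Omega^p(X)$$
*in such a way that $T_{\beta\circ\alpha}=T_\alpha\circ T_\beta$. The map $T_\alpha$ is additive in $\alpha$, commutes with $d$, and equals $f^*$ when $\alpha$ is the graph of a morphism $f$.*

At a geometric point $x$, the form $T_\alpha\omega$ ought to be the sum of the values of $\omega$ on the zero-cycle $\alpha_*[x]$. Once a regular form with these values is known to exist, the theorem is formal. The difficulty lies at the points where $\alpha$ is ramified or not flat.

We treat all points at once. The coordinate ring of the correspondence is resolved, locally on $X$, by free modules on which the relevant functions act as commuting matrices. To each module we attach a regular form, whose value at $x$ is a sum over joint eigenvalues. In the alternating sum of these forms, the points above $x$ appear with exactly the multiplicities given by Serre's Tor formula.

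The proof in [LW09] normalizes $X$ in a Galois extension, extends Knighten's descent theorem for reflexive differentials [K73], and then adapts the multiplicity computations of Suslin and Voevodsky [SV96]. Huber and Jörder [HJ14] deduce the theorem from $h$-descent for forms (see also [Le09]), which they prove using resolution of singularities, and from the existence of transfers on $h$-sheaves [Sc12]. Rülling's appendix to [KSY16] also covers positive characteristic, and relies through [CR11] on Grothendieck duality. The present proof needs no descent, normalization, ramification theory, blow-up or duality. Beyond the basic properties of finite correspondences, it uses the triangularization of commuting matrices and the finite global dimension of smooth algebras.

Several ingredients are borrowed. Summing a form over a family of zero-cycles is Mumford's construction of induced differentials [M69]. Koizumi [Ko21] checks composition on geometric points, as we do, in the case of group schemes; he reaches the non-flat points by a flattening blow-up. Matrix formulas for the trace of forms in a finite flat algebra go back to Angéniol [A81] and Lipman [Li87], and our proof of Proposition 2.1 is a Chern–Weil type computation. The use of monic equations in Lemma 3.1 is familiar from the $K$-theory of endomorphisms (cf. [G77]). What is new, to my knowledge, is to apply the matrix formula to such a resolution, which gives regularity and the correct multiplicities in one step.

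## 1 Values at geometric points

Fix an algebraically closed field $F$ of infinite transcendence degree over $k$. For $\omega\in\Omega^p(X)$ and $x\in X(F)$, put
$$\omega(x)=x^*\omega\in\Omega^p_{F/k}.$$
We extend this additively to $\omega(\xi)$ for $\xi$ in the free abelian group $\mathbf Z[X(F)]$.

**LEMMA 1.1.** *A form on a smooth scheme $X$ is determined by its values on $X(F)$.*

PROOF: We may assume that $X$ is connected. Choose a $k$-embedding of its function field $K$ into $F$. The map $\Omega^p(X)\to\Omega^p_{K/k}$ is injective because $\Omega^p_X$ is locally free. The map $\Omega^p_{K/k}\to\Omega^p_{F/k}$ is injective because a transcendence basis of $K$ extends to one of $F$, and in characteristic $0$ the differentials of a transcendence basis form a basis of $\Omega^1$. ⋄

We now recall what is needed about correspondences ([MVW], Lecture 1). A finite correspondence from $X$ to $Y$ is a $\mathbf Z$-linear combination of *elementary* ones, that is, of integral closed subschemes $Z\subset X\times Y$ that are finite and surjective over a component of $X$. Composition is defined by intersection product and push-forward. It is associative and, like these two operations, commutes with extension of the ground field.

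Over $F$, the correspondences from $\operatorname{Spec}F$ to $X_F$ form the group $\mathbf Z[X(F)]$. Composition with $\alpha_F$ therefore defines a homomorphism $\alpha_*:\mathbf Z[X(F)]\to\mathbf Z[Y(F)]$. It is additive in $\alpha$, sends $[x]$ to $[f(x)]$ when $\alpha$ is the graph of $f$, and satisfies
$$(\beta\circ\alpha)_*=\beta_*\circ\alpha_*. \tag{1}$$

Let $Z$ be elementary, with projection $\pi:Z\to Y$. Let $\operatorname{Spec}A$ be an affine open subset of $X$, let $\operatorname{Spec}B$ be its preimage in $Z$, and let $x:A\to F$ be a point. The maximal ideals of the finite $F$-algebra $B\otimes_AF$ correspond to the points $z:B\to F$ above $x$. Each module $\operatorname{Tor}_i^A(B,F)$ is the direct sum of its localizations at these points, and
$$Z_*[x]=\sum_{z\mapsto x}m_z\,[\pi(z)],\qquad m_z=\sum_i(-1)^i\dim_F\operatorname{Tor}_i^A(B,F)_z. \tag{2}$$

Indeed, $Z_*[x]$ is by definition the projection to $Y_F$ of the intersection product $[Z_F]\cdot[x\times Y_F]$. Let $\mathcal O$ be the local ring of $(X\times Y)_F$ at $z$. Serre's formula ([S00], V.C.1–2) gives the multiplicity at $z$ as the alternating sum of the lengths of the modules $\operatorname{Tor}_i^{\mathcal O}(\mathcal O_{Z_F,z},\mathcal O\otimes_{A_F}F)$. These are the modules $\operatorname{Tor}_i^A(B,F)_z$, because the maps $A\to A_F\to\mathcal O$ are flat.

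## 2 A trace formula

Let $R$ be a commutative $k$-algebra, and let $M=(M_0,\dots,M_p)$ be a family of pairwise commuting $r\times r$ matrices over $R$. With $d$ applied entry by entry, put
$$\Theta(M)=\frac1{p!}\sum_{\sigma\in S_p}\operatorname{sgn}(\sigma)\operatorname{tr}\big(M_0\,dM_{\sigma(1)}\cdots dM_{\sigma(p)}\big)\in\Omega^p_{R/k}.$$
The formation of $\Theta$ commutes with homomorphisms of $k$-algebras.

When $p+1$ commuting operators act on a finite-dimensional $F$-vector space $V$, we write $V_\lambda$ for their generalized joint eigenspace with eigenvalue $\lambda=(\lambda_0,\dots,\lambda_p)\in F^{p+1}$.

**PROPOSITION 2.1.** *If $R=F$ and $V=F^r$, then*
$$\Theta(M)=\sum_\lambda(\dim V_\lambda)\,\lambda_0\,d\lambda_1\wedge\dots\wedge d\lambda_p.$$

PROOF: The case $p=0$ is clear, so let $p\geq1$. If the $M_j$ are upper triangular, so are the $dM_j$, and each of the $p!$ signed traces equals the right-hand side. Commuting matrices over $F$ can be triangularized simultaneously. It therefore suffices to show that $\Theta(M)$ is unchanged when every $M_j$ is replaced by $gM_jg^{-1}$, for $g\in GL_r(F)$.

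Adjoin to the graded-commutative algebra $\Omega^\bullet_{F/k}$ exterior variables $e_1,\dots,e_p$ of degree $1$, with $de_j=0$. Put
$$Q=M_1e_1+\dots+M_pe_p,\qquad N=dQ.$$
Expanding $N^p$ gives
$$\operatorname{tr}(M_0N^p)=(-1)^{p(p-1)/2}\,p!\;\Theta(M)\,e_1\cdots e_p,$$
so it is enough to prove that this trace is unchanged. Since the $M_j$ commute, $Q$ commutes with $M_0$ and $Q^2=0$. Differentiating $Q^2=0$ gives $NQ=QN$.

Conjugation replaces $N$ by $d(gQg^{-1})=gLg^{-1}$, where
$$L=N+\gamma Q+Q\gamma,\qquad\gamma=g^{-1}dg.$$
The new trace is thus $\operatorname{tr}(M_0L^p)$. As $Q^2=0$, the matrix $L$ also commutes with $Q$. Hence
$$M_0(L^p-N^p)=\sum_{a+b=p-1}M_0L^a(\gamma Q+Q\gamma)N^b=HQ+QH,$$
where $H=\sum_{a+b=p-1}M_0L^a\gamma N^b$. The entries of $H$ and of $Q$ have odd degree, so $\operatorname{tr}(HQ+QH)=0$. ⋄

## 3 Transfers

**LEMMA 3.1.** *Let $A$ be a smooth $k$-algebra, $B$ a finite $A$-algebra, and $b_0,\dots,b_p\in B$. Let $t_j$ act on $B$ as multiplication by $b_j$. There is an exact sequence of $A[t_0,\dots,t_p]$-modules*
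$$0\to E_n\to\dots\to E_0\to B\to0$$
*in which every $E_i$ is finitely generated and projective over $A$.*

PROOF: Choose monic polynomials $P_j$ over $A$ with $P_j(b_j)=0$. The ring
$$C=A[t_0,\dots,t_p]/\big(P_0(t_0),\dots,P_p(t_p)\big)$$
is finite and free over $A$, and $B$ is a finite $C$-module. Take $n>\dim A$. Begin a resolution of $B$ by finite free $C$-modules $E_0,\dots,E_{n-1}$, and let $E_n$ be the next kernel. The modules $E_0,\dots,E_{n-1}$ are free over $A$. The regular ring $A$ has global dimension $\dim A$ ([S00], IV.D), so $E_n$ is projective over $A$. ⋄

**PROPOSITION 3.2.** *Let $\alpha$ be a finite correspondence from $X$ to $Y$, and let $\omega\in\Omega^p(Y)$. There is a unique form $T_\alpha\omega\in\Omega^p(X)$ such that*
$$(T_\alpha\omega)(\xi)=\omega(\alpha_*\xi)\qquad\text{for all }\xi\in\mathbf Z[X(F)]. \tag{3}$$

PROOF: By additivity, we may assume that $\alpha=Z$ is elementary and check (3) only for $\xi=[x]$. By Lemma 1.1 there is at most one solution on each open subset of $X$, so local solutions glue. We may therefore work on an affine neighbourhood $\operatorname{Spec}A$ of a given point, with the notation of (2).

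The Kähler form $\pi^*\omega\in\Omega^p_{B/k}$ is a finite sum of terms $b_0\,db_1\wedge\dots\wedge db_p$. By (2), it suffices to find for each term, after shrinking the neighbourhood, a form $\eta\in\Omega^p_{A/k}$ such that
$$\eta(x)=\sum_{z\mapsto x}m_z\;z(b_0)\,dz(b_1)\wedge\dots\wedge dz(b_p)\qquad\text{for all }x:A\to F. \tag{4}$$

Take the resolution $E_\bullet$ of Lemma 3.1, and shrink the neighbourhood so that all the $E_i$ are free over $A$. In a basis of $E_i$, the operators $t_0,\dots,t_p$ give a family $M^{(i)}$ of commuting matrices over $A$. Set
$$\eta=\sum_i(-1)^i\,\Theta\big(M^{(i)}\big)\in\Omega^p_{A/k}.$$
For $x:A\to F$, Proposition 2.1 gives
$$\eta(x)=\sum_\lambda\chi_\lambda\;\lambda_0\,d\lambda_1\wedge\dots\wedge d\lambda_p,\qquad\chi_\lambda=\sum_i(-1)^i\dim(E_i\otimes_AF)_\lambda.$$

The complex $E_\bullet\otimes_AF$ is the direct sum of its subcomplexes $(E_\bullet\otimes_AF)_\lambda$. Its homology is $\operatorname{Tor}^A_\bullet(B,F)$, on which $t_j$ acts as $b_j$. Computing the Euler characteristic on homology, we get
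$$\chi_\lambda=\sum_i(-1)^i\dim\operatorname{Tor}_i^A(B,F)_\lambda.$$
Each $b_j-z(b_j)$ is nilpotent on the summand $\operatorname{Tor}_i^A(B,F)_z$. So $\chi_\lambda$ is the sum of the $m_z$ over those $z$ above $x$ for which $(z(b_0),\dots,z(b_p))=\lambda$. This proves (4). ⋄

**REMARKS 3.3.**

*i)* By uniqueness, $T_\alpha\omega$ does not depend on the expression of $\pi^*\omega$, on the resolutions or on the bases.

*ii)* Suppose that $X$ is connected and that $x$ lies over its generic point. Then $F$ is flat over $A$, and $B\otimes_AF=k(Z)\otimes_{k(X)}F$ is reduced, so every $m_z$ equals $1$. Thus $(T_Z\omega)(x)$ is the sum of the images of $\pi^*\omega$ under the $k(X)$-embeddings $k(Z)\to F$. The transfer of [LW09] is defined by this same sum of conjugates, so the two transfers coincide.

## 4 Composition of correspondences

PROOF OF THE THEOREM: Let $\alpha$ be a finite correspondence from $X_1$ to $X_2$, and $\beta$ one from $X_2$ to $X_3$. For $\omega\in\Omega^p(X_3)$ and $x\in X_1(F)$, formulas (3) and (1) give
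$$(T_\alpha T_\beta\omega)(x)=(T_\beta\omega)(\alpha_*[x])=\omega(\beta_*\alpha_*[x])=(T_{\beta\circ\alpha}\omega)(x).$$
By Lemma 1.1, $T_\alpha\circ T_\beta=T_{\beta\circ\alpha}$.

The expression $\omega(\alpha_*[x])$ is $k$-linear in $\omega$, is additive in $\alpha$, commutes with $d$, and equals $(f^*\omega)(x)$ when $\alpha$ is the graph of $f$. The remaining assertions therefore follow from (3) and Lemma 1.1 as well. ⋄

## 5 De Rham realization

For completeness, we recall the standard passage from the theorem to its application in [LW09].

**COROLLARY 5.1.** *The complex $\Omega^\bullet$ is a complex of Nisnevich sheaves with transfers, and its truncations $\tau_{\leq n}\Omega^\bullet$ belong to $\mathbf{DM}^{-,\mathrm{eff}}(k)$. If $X$ is smooth of dimension at most $n$, then*
$$\operatorname{Hom}_{\mathbf{DM}^{-,\mathrm{eff}}(k)}\big(\mathbf M(X),\tau_{\leq n}\Omega^\bullet[q]\big)=H^q_{DR}(X).$$

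PROOF: For $u:V\to X$ étale we have $\Omega^p_V=u^*\Omega^p_X$. On the small Nisnevich site of any smooth $X$, the presheaf $\Omega^p$ is therefore the sheaf attached to a coherent module, and its Nisnevich and Zariski cohomology agree. The theorem supplies transfers compatible with $d$.

We have $\Omega^\bullet(U\times\mathbf A^1)=\Omega^\bullet(U)\otimes_k\Omega^\bullet(\mathbf A^1)$, and $k\to\Omega^\bullet(\mathbf A^1)$ is a quasi-isomorphism. So the cohomology presheaves of $\Omega^\bullet$ are homotopy invariant presheaves with transfers. Over a perfect field, the Nisnevich sheaf associated with such a presheaf is again homotopy invariant ([MVW], 13.8). Hence $\tau_{\leq n}\Omega^\bullet$ lies in $\mathbf{DM}^{-,\mathrm{eff}}(k)$.

For every object $K$ of this category, $\operatorname{Hom}(\mathbf M(X),K[q])=\mathbf H^q_{Nis}(X,K)$ ([V00], §§3.1–3.2). If $\dim X\leq n$, the complexes $\tau_{\leq n}\Omega^\bullet$ and $\Omega^\bullet$ agree on the small site of $X$, and the formula follows. ⋄
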